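# Regular and BPS Dyons in $\mathcal N=4$ Gauged Supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the static, spherically symmetric $SU(2)$ dyons with a regular origin in the Freedman–Schwarz model, for any ratio of its two gauge couplings. Such dyons were reported to be always singular. We point out an error in the axion equation behind that report and prove that a two-parameter family of globally regular dyons exists, in which the electric potential takes every admissible value at infinity. When both couplings are nonzero, one regular dyon preserves a quarter of the supersymmetry, and we give its Killing spinors. All results are analytical.

## 1. Introduction

Regular non-Abelian solutions of gauged supergravity are scarce, and each one provides a smooth string background. The best known is the monopole that Chamseddine and Volkov (ChV) [2,3] found in the Freedman–Schwarz model [1]. Its uplift is the Maldacena–Núñez dual of $\mathcal N=1$ Yang–Mills theory [4]. This monopole requires one of the two couplings $g_1,g_2$ to vanish. With both switched on, the analysis of [3] leaves no supersymmetric solution in the static, spherical, purely magnetic sector.

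Gubser, Tseytlin and Volkov [5] placed the ChV solution in a family of non-BPS monopoles with a parameter $b$, and found numerically that the ChV asymptotics persist for $0<b<1/2$. Existence proofs are available for supersymmetric deformations of the uplifted solution, which obey first order equations [6].

Dyons were studied for $g_2=0$ by Correa, Medina, Moreno and Schaposnik [7]. From numerical integration and a power-law analysis they concluded that every dyon is a singular "bag of gold" and that none is BPS. Other BPS solutions of the model are known, some with an axion [8]. The more recent ones of [9] are a regular Abelian planar soliton and several singular spherical solutions. In the inequivalent $SO(4)$ model there are regular, purely magnetic deformations of the ChV monopole with time-dependent Killing spinors [10]. We know of no globally regular non-Abelian dyon in the Freedman–Schwarz model.

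Here we show that such dyons exist. We excite one $SU(2)$ field and allow any value of $g_2/g_1$, including the value zero of [7]. Solutions with a regular origin depend on $b$ and on an electric parameter $q$. We prove three statements.

1. Every solution with $q\neq0$ is of exactly one of three types: regular, with ChV-like asymptotics; critical, with a complete end of finite area; or a singular bag of gold.
2. The regular solutions form an open set of the $(b,q)$ plane containing the segment $0<b<1/2$, $q=0$. For each such $b$ all three types of dyon occur, and the regular ones realize every asymptotic electric potential that the field equations allow.
3. For $g_2\ne0$ there is a regular dyon that is 1/4 BPS.

The second statement reverses the main conclusion of [7] and also proves the range of $b$ observed in [5]. Sorting solutions by their global behavior and then shooting between the classes follows the strategy of [11] for Einstein–Yang–Mills solitons.

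Section 2 derives the radial equations and analyzes them at the origin and at infinity. Section 3 treats monopoles, section 4 dyons and section 5 the BPS dyon. Section 6 collects the conclusions.

## 2. The model

We set $g_1=1$, $z=g_2/g_1\ge0$ and $\lambda=\sqrt{1+z^2}$. The second gauge field can consistently be put to zero, which leaves, in signature $(-+++)$,

$$L=\frac{\mathcal R}{4}-\frac12(\partial\phi)^2-\frac12e^{-4\phi}(\partial a)^2-\frac14e^{2\phi}F^a_{\mu\nu}F^{a\mu\nu}-\frac a2\,{}^*\!F^a_{\mu\nu}F^{a\mu\nu}+\frac{\lambda^2}{8}e^{-2\phi}.\tag{1}$$

The axion equation is

$$\nabla_\mu\left(e^{-4\phi}\nabla^\mu a\right)=\tfrac12\,{}^*\!F^a_{\mu\nu}F^{a\mu\nu}.\tag{2}$$

Reference [7] starts from the same Lagrangian but uses $\nabla^2(e^{-4\phi}a)=-\frac12{}^*\!FF$. That equation does not follow from (1). It breaks the symmetry $a\to a+\text{const}$, which is why $a(0)$ appears there as a third shooting parameter.

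We use the same ansatz as [7], in a different radial coordinate:

$$\begin{aligned}ds^2&=2e^{2\phi}\left(-e^{2\nu}dt^2+d\rho^2+R^2d\Omega^2\right),\\ A&=u\,t^3dt+w\,(-t^2d\theta+t^1\sin\theta\,d\varphi)+t^3\cos\theta\,d\varphi .\end{aligned}\tag{3}$$

All functions depend only on $\rho$. The equations for the omitted components ($g_{t\rho}$, $A_\rho$ and the phase of $w$) hold identically. We abbreviate

$$e^D=e^{2\phi+\nu}R^2,\quad X=\frac wR,\quad \mu=\frac{1-w^2}{R^2},\quad M=X^2+\mu^2,\quad K=\frac{R'^2+w'^2}{R^2},\tag{4}$$

and note that $R^{-2}=\mu+X^2$. Up to a constant factor and a total derivative, (1) reduces to

$$\mathcal L=e^D\Big[D'^2-\nu'^2-2K+e^{-2\nu}(u'^2+2u^2X^2)-2e^{-4\phi}a'^2+\lambda^2+\frac2{R^2}-\mu^2\Big]+4a'u(1-w^2).\tag{5}$$

The sign of the last term is a choice of orientation. The $\rho\rho$ Einstein equation sets the Hamiltonian of (5) to zero.

Two equations can be integrated. The axion momentum is constant and vanishes at a regular origin, so $a'=e^{2\phi-\nu}u\mu$. Eliminating $a'$ replaces the two axion terms in (5) by $2e^{D-2\nu}u^2\mu^2$. Varying $u$ and $\nu$ at fixed $D$ then gives

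$$(e^{D-2\nu}u')'=2e^{D-2\nu}uM,\qquad (e^D\nu')'=e^{D-2\nu}(u'^2+2u^2M).\tag{6}$$

Hence $e^D(\nu'-e^{-2\nu}uu')$ is constant, and it too vanishes at the origin. Normalizing $t$ by $\nu(0)=0$, we obtain $e^{2\nu}=1+u^2$. We can therefore write

$$u=\tan\psi,\qquad e^{-\nu}=c,\qquad a'=e^{2\phi}s\mu,\tag{7}$$

with $s=\sin\psi$, $c=\cos\psi$ and $|\psi|<\pi/2$. In particular, the normalized potential $e^{-\nu}u=s$ always lies in $(-1,1)$.

What remains is the zero-energy motion of $e^D(D'^2+\psi'^2-2K+P)$, where

$$P=\lambda^2+\frac{2}{R^2}-\mu^2+2s^2M .$$

With $h=D'-2R'/R$, $p=RR'$, $C=\cos2\psi$ and $V=s^2+C\mu$, the equations are

$$w''+hw'+Vw=0,\tag{8}$$
$$\psi''+D'\psi'=2scM,\tag{9}$$
$$p'+hp=1+s^2w^2-w'^2-C\mu^2R^2,\tag{10}$$
$$D''+D'^2=P,\tag{11}$$
$$D'^2+\psi'^2=P+2K.\tag{12}$$

Equations (10) and (11) combine into

$$h'+D'h=\lambda^2+\frac{2w'^2}{R^2}+C\mu^2.\tag{13}$$

The quantity $K$ is the squared speed of the point $(w,R)$ in the hyperbolic half-plane. On this plane we shall need the superpotential of the magnetic theory [12,5],

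$$W=\sqrt{(1+\mu)^2+4X^2}.\tag{14}$$

It satisfies $1+M\le W^2\le1+2\sqrt M+4M$, and direct differentiation gives

$$|\nabla W|^2\equiv R^2(W_R^2+W_w^2)=4M,\qquad P=z^2+W^2-2c^2M.\tag{15}$$

Let $(0,\rho_*)$ be the maximal interval on which a solution exists with $R>0$ and $c>0$. If near $\rho_*$ the function $\sqrt K$ is integrable and $D'$, $\psi'$, $1/c$ are bounded, then $\rho_*$ cannot be finite. Indeed, $(w,R)$ would stay in a compact set, (12) would bound $K$, and the solution would extend. Below, statements of boundedness and integrability always exclude a neighborhood of the origin.

The area radius $r$ is given by $r^2=2e^{2\phi}R^2=2ce^D$. An affine parameter for radial light rays is $dv=2e^{2\phi}d\rho/c$, and the Einstein equation along them reads

$$-\frac{r_{vv}}r=\phi_v^2+\frac{w_v^2}{R^2}+s^2M\rho_v^2 .\tag{16}$$

So $r$ is concave in $v$. Once $r$ decreases, these rays reach $\rho_*$ at finite $v$.

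Along any geodesic, $g_{tt}\dot t$ is constant and $g_{\rho\rho}\dot\rho^2\le1+\text{const}/|g_{tt}|$. The space-time is therefore complete if $\rho_*=\infty$ and both $|g_{tt}|$ and $(1+\rho)g_{\rho\rho}$ are bounded away from zero.

### Behavior at the origin

The constants $\phi(0)$ and $a(0)$ do not enter (8)–(12). For each real pair $(b,q)$ there is exactly one local solution with

$$\begin{aligned}w&=1-b\rho^2+O(\rho^4),&\psi&=q\rho+O(\rho^3),\\ R&=\rho-\Big(b^2+\frac{\lambda^2}{36}-\frac{q^2}{12}\Big)\rho^3+O(\rho^5),\qquad&h&=\frac{\lambda^2+12b^2}{3}\rho+O(\rho^3),\end{aligned}\tag{17}$$

and it depends analytically on $(b,q)$. These are the parameters $w^{(2)}$ and $u^{(0)}$ of [7].

To see this, solve (12) for $R'$ on the branch $R'(0)=1$ and adjoin (8), (9) and (13). Put $w=1-\rho^2f_1$, $\psi=\rho f_2$, $h=\rho f_3$ and $R=\rho+\rho^3f_4$. The vector $f=(f_1,\rho f_1',f_2,\rho f_2',f_3,f_4)$ obeys $\rho f'=G(f,\rho^2)$ with $G$ analytic. The zeros of $G(\cdot,0)$ are the coefficients in (17), and the Jacobian there has only the eigenvalues $0$ and $-3$.

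Since no eigenvalue is a positive integer, the Briot–Bouquet theorem [13] gives a unique analytic solution through each zero, analytic also in the parameters. Differentiating (12) then returns (10) multiplied by $D'-R'/R$, which is nonzero near the origin. By their parity in $\rho$, the fields are smooth at the origin in the regular gauge.

### Behavior at infinity

The function $\kappa=u'/u=\psi'/(sc)$ satisfies

$$\kappa'+D'\kappa+C\kappa^2=2M,\qquad \kappa\sim1/\rho\quad(\rho\to0).\tag{18}$$

It stays positive because $M>0$, so $|u|$ increases and has no nodes. Since $\psi/q$ is analytic in $q$, the function $\kappa$ and equation (18) extend continuously to $q=0$.

Let $E=w'^2+(w'+\lambda w)^2+2s^2w^2$, which is comparable to $w^2+w'^2$. Define a region $U_\varepsilon$ by

$$R^{-1}<\varepsilon,\qquad E<\varepsilon^2,\qquad \kappa<\varepsilon,\qquad \tfrac12<\lambda p<2,\qquad h>0.\tag{19}$$

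*There is an $\varepsilon_0>0$ such that a solution lying in $U_\varepsilon$ at $\rho_0$, with $\varepsilon\le\varepsilon_0$, remains there for all $\rho>\rho_0$. It satisfies*

$$w\to0,\qquad \frac{R^2}{\rho}\to\frac2\lambda,\qquad \phi'\to\frac\lambda2,\qquad u\to u_\infty=u(\rho_0)\,e^{O(\varepsilon)}.\tag{20}$$

In the proof, implied constants depend only on $\lambda$. Inside $U_\varepsilon$ we have $M=O(\varepsilon^4)$ and $V\ge\frac12(s^2+R^{-2})$, and (12) gives $h=\lambda+O(R^{-2}+\varepsilon^2s^2)$. The right side of (10) is $1+O(\varepsilon^2)$. Thus $h$ stays positive, $R$ increases, and (10) and (18) keep $p$ and $\kappa$ within their bounds. From (8),

$$\tfrac12E'=-(2h-\lambda)w'^2-\lambda Vw^2+\big[\lambda(\lambda-h)-2C\mu\big]ww'+2s^2c^2\kappa w^2 .\tag{21}$$

The square bracket is $O(\varepsilon\sqrt V)$ and the last term is $O(\varepsilon Vw^2)$. For small $\varepsilon$, therefore, $E'\le-\lambda(w'^2+Vw^2)$.

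It follows that $E$ decreases and $\int X^2d\rho=O(\varepsilon^2)$. Also $(R^{-2})'\le-R^{-4}/\lambda$, so $\int\mu^2d\rho=O(\varepsilon^2)$. Equation (18) now gives $\int\kappa\,d\rho=O(\varepsilon)$. This bounds $u$, and the solution is global.

Since $V\ge\text{const}/\rho$, the inequality for $E'$ forces $E\to0$. Then $\kappa\to0$, $h\to\lambda$, $p\to1/\lambda$ and $2\phi'=h-s^2\kappa\to\lambda$. This proves (20).

We call a solution *regular* if it enters $U_{\varepsilon_0}$. It is then smooth on $\mathbb R^4$ and geodesically complete. It is also globally hyperbolic, because the optical metric $c^2(d\rho^2+R^2d\Omega^2)$ is complete. A regular solution enters every $U_\varepsilon$, so continuous dependence on $(b,q)$ and the estimate in (20) give:

*The regular solutions form an open set of the $(b,q)$ plane, on which $u_\infty$ is continuous.*

### Magnetic and electric fluxes

With the definitions of [7], the fluxes through a sphere are $Q_M=1-w^2$ and $Q_E=R^2cu'=R^2s\kappa$. Regular solutions have $Q_M\to1$.

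We use the word dyon for solutions with $q\ne0$, whose electric flux is nonzero through every sphere. For a regular dyon (21) makes $w$ decay exponentially, so $M$ and $\kappa$ are $O(\rho^{-2})$ and $Q_E=O(1/\rho)$. The dilaton-weighted flux $e^{2\phi}Q_E=e^D\psi'$, on the other hand, grows without bound by (9). The useful electric label at infinity is thus the potential $u_\infty$.

## 3. Monopole solutions

We take $q=0$ and $b>0$, so that $\psi=0$, $V=\mu$ and $h=2\phi'$. The first task is to prove that $|w|<1$. Consider

$$F_\pm=e^{-\phi}\big(e^\phi(1\pm w)\big)'=\pm w'+\tfrac12h(1\pm w).$$

Near the origin $F_+\simeq\frac13(\lambda^2+12b^2-6b)\rho$ and $F_-\simeq2b\rho$ are positive. Suppose one of them has a first zero. Up to that point $e^\phi(1\pm w)$ increase, so $|w|<1$ there. The equations are invariant under $w\to-w$, so it suffices to treat $F_+=0$.

Put $\gamma=(1+w)/2\in(0,1)$. At the zero, $w'=-\gamma h$, and (8), (12), (13) give

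$$\frac{F_+'}\gamma=\frac{\lambda^2}2+\frac32\mu^2+K-\frac1{R^2}-\frac{\mu w}\gamma.\tag{22}$$

Also $D'=-w'/\gamma+2R'/R$ there. By the Cauchy–Schwarz inequality, $P+2K=D'^2\le(4+R^2/\gamma^2)K$, that is, $K\ge\gamma^2P/(2\gamma^2+R^2)$. Inserting this in (22) and using $\lambda\ge1$,

$$\frac{F_+'}\gamma\ge\frac12+\mu^2-\frac{2\gamma-1}{\gamma}\mu-\frac{1-\gamma^2}{2\gamma^2+R^2}.\tag{23}$$

For $\gamma>3/4$, drop $R^2$ from the denominator and minimize over $\mu$. The result is $(4\gamma-3)/4\gamma^2>0$. For $\gamma\le3/4$, drop $2\gamma^2$ instead and use $R^2=4\gamma(1-\gamma)/\mu$. The result is

$$\frac12+\mu^2-\frac{9\gamma-3}{4\gamma}\mu\ \ge\ \frac12+\mu^2-\frac54\mu\ \ge\ \frac7{64}.$$

In both cases $F_+'>0$, which is impossible at a first zero. Hence $e^\phi(1\pm w)$ increase and $|w|<1$ on all of $(0,\rho_*)$.

Next, (8) and (10) show that $N=R^2+w^2-1$ obeys the linear equation

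$$N''+hN'=\frac{2N}{R^2},\qquad N=(1-2b)\rho^2+O(\rho^4).\tag{24}$$

So $N$ and $N'$ have the sign of $1-2b$ everywhere. For $b\ge1/2$ this gives $R\le1$, and the solution is not regular in our sense. The case $b=1/2$, with $N\equiv0$, is the limiting solution of [5].

Let $0<b<1/2$. Then $0<\mu<1$, so $P\ge\lambda^2$ and (12) gives $D'\ge\lambda$. Since $D''=-2K$, the function $D'$ is bounded, $K$ is integrable, and $\rho_*=\infty$.

In particular the integrals of $|h|$ over unit intervals are bounded. If $R$ were bounded, integrating (24) over such intervals would bound $N'$ below by a positive constant, making $N$ and $R$ unbounded. So $R$ is unbounded, and since $N$ increases, $R\to\infty$.

It follows that $M\to0$ and $P\to\lambda^2$. Then (11) gives $D'\to\lambda$ and (12) gives $K\to0$, so $h\to\lambda$. Equations (8), (10) and (18) give in turn $w'\to0$, $p\to1/\lambda$ and $\kappa\to0$.

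To enter $U_{\varepsilon_0}$ it now suffices that $\liminf|w|=0$. Otherwise we may assume $w\ge\delta>0$ at large $\rho$. Since $e^\phi(1-w)$ increases,

$$(e^{2\phi}w')'=-e^{2\phi}\mu w\le-\text{const}\cdot e^\phi/\rho ,$$

so $w'$ becomes and stays negative. Then $1-w^2$ is bounded below and $\mu w\ge\text{const}/\rho$. Equation (8) gives $w'\le-\text{const}/\rho$, which contradicts $w\ge\delta$. We have proved:

*For every $z$, the monopole with $b>0$ is regular if and only if $b<1/2$.*

## 4. Dyon solutions

Now let $b$ be any real number. By the symmetry $(u,a)\to(-u,-a)$ we may take $q>0$, so that $\psi$ increases. The analysis rests on the combinations

$$Y=cD'-s\psi'=2c\,\frac{r'}r,\qquad Z=sD'+c\psi'.\tag{25}$$

Equations (11) and (12) give $D''=\psi'^2-2K$. Together with (9), this yields

$$Y'=-2c\,(K+s^2M),\qquad Z'=2s\,(c^2M-K).\tag{26}$$

Thus $Y$ strictly decreases from $+\infty$. We shall show that *every dyon is of exactly one of the following types.*

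- ***Regular.*** *$Y>0$ everywhere and $u$ is bounded. The asymptotics are (20).*
- ***Critical.*** *$Y>0$ everywhere and $u\to\infty$. The space-time is geodesically complete, $w\to0$, and $r$ increases to a finite limit.*
- ***Bag of gold.*** *$Y$ changes sign. The radius $r$ has one maximum and returns to zero at finite affine distance, where the curvature is singular.*

### Solutions with $Y>0$

By (26), $cM$ is integrable. Since $cZ=\psi'+sY>0$, the equation for $Z$ then shows that $Z$ is bounded and $K$ is integrable. So $D'=cY+sZ$ and $\psi'=cZ-sY$ are positive and bounded. As $r$ increases, $c=r^2e^{-D}/2$ cannot tend to zero at finite $\rho$. Hence $\rho_*=\infty$, and $c$ decreases to a limit $c_\infty\ge0$.

We claim that $M\to0$. By (15), $|W'/W|\le2\sqrt K$, so the oscillation of $\ln W$ on $[\rho,\rho+1]$ tends to zero. In view of the bounds after (14), it is enough that the minimum of $M$ on these intervals tends to zero.

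This is clear if $c_\infty>0$, since $M$ is then integrable. If $c_\infty=0$, equation (10) gives, at large $\rho$,

$$\Big(\frac{R'}R\Big)'+D'\frac{R'}R+\frac{w'^2}{R^2}=\frac1{R^2}+s^2X^2-C\mu^2\ge\frac M2 .$$

Integrate this against a fixed nonnegative bump function translated to $[\rho,\rho+1]$, treating the first term by parts. The left side tends to zero because $K$ is integrable, and the claim follows.

Now $R\to\infty$ and $P\to\lambda^2$. Equations (11), (9) and (12) give successively $D'\to\lambda$, $\psi'\to0$ and $K\to0$. The coefficients of (8) tend to $h=\lambda$ and $V=1-c_\infty^2>0$, so $w$ and $w'$ decay exponentially. Then (10) gives $p\to1/\lambda$. All conditions (19) hold at large $\rho$, except possibly the one on $\kappa$.

If $c_\infty>0$, then $\kappa=\psi'/(sc)\to0$ and the solution is regular.

If $c_\infty=0$, then $u\to\infty$ and the solution never enters $U_{\varepsilon_0}$. So $\kappa\ge\varepsilon_0$ at large $\rho$, and $c'/c=-s^2\kappa\le-\varepsilon_0/2$. We also have $Y<cZ/s\to0$ and $K+M=O(\rho^{-2})$. Integrating (26) from infinity gives $Y=O(c/\rho^2)$, and by (25) $r$ has a finite limit. Finally, $g_{\rho\rho}=r^2/R^2$ is of order $1/\rho$ and $|g_{tt}|=g_{\rho\rho}/c^2\to\infty$, so the space-time is complete.

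### Solutions in which $Y$ changes sign

Here $Y\le-\delta<0$ on some interval $[\rho_1,\rho_*)$. We write $\lesssim$ for inequalities that hold on it up to a constant factor.

By (15) and (26), $|W'|\le2\sqrt{KM}\le|Y'|/(2sc)$. Since $c$ decreases, integration gives $cW\lesssim|Y|$. Similarly, $Z'\le|Y'|/s$ and $cZ>sY$ give $c|Z|\lesssim|Y|$. The constraint implies $2K\le Y^2+Z^2+M$, and $M\le W^2$. Therefore

$$c^2(K+M)\lesssim Y^2,\qquad\Big|\frac{Y'}Y\Big|\lesssim\frac{|Y|}c=2\Big|\frac{r'}r\Big| .$$

Suppose $r$ decreased to a positive limit. Then $Y$ would be bounded and $1/c$ integrable, so $\rho_*$ would be finite and $\sqrt K$ integrable. This bounds $P$, and $(e^D)''=Pe^D$ bounds $e^D$. Then $1/c=2e^D/r^2$, $D'$ and $\psi'$ are bounded and the solution extends, a contradiction. So $r\to0$, and by (16) this happens at finite $v$.

The quantities $r_{vv}/r$ and $(1-|\nabla r|^2)/r^2$ are curvature components in a frame parallel along the radial light rays. Suppose both were bounded. By (16), $\phi$ would be bounded. Since $|\nabla r|^2=2e^{2\phi}r_v^2/c^2$ and $r_v$ stays away from zero, $c$ and $\rho_v$ would be bounded below. Then (16) would bound $M$, and with it $R^{-2}=2e^{2\phi}/r^2$. This is impossible, so the end point is a curvature singularity. The classification is complete.

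### Existence of the three types

We first show that, for fixed $b$, large $q$ gives a bag of gold. Put $x=q\rho$, $\hat R=qR$, $\hat h=h/q$ and $w=1-\hat w/q^2$. The rescaled equations, and the local solution constructed in section 2, are analytic in $q^{-2}$, including at $q^{-2}=0$. At that value $\hat h=0$, $\hat w$ obeys a linear equation, and

$$(\hat R^2)_{xx}=2(1+s^2),\qquad(\hat R^2\psi_x)_x=\sin2\psi,\qquad \hat R\sim\psi\sim x\quad(x\to0).\tag{27}$$

In particular $x^2\le\hat R^2\le2x^2$.

Suppose that $y=\pi/2-\psi$ stays positive, so that it decreases. A positive limit would give $\psi_x\ge\text{const}/x$, which is impossible. So $y\to0$, and eventually $\sin2y\ge y$. Sturm comparison with $(2x^2y_x)_x+y=0$, whose solutions $x^{(-1\pm i)/2}$ oscillate, then forces a zero of $y$.

Hence $\psi$ crosses $\pi/2$ at finite $x$, with $\psi_x>0$. By continuity the same happens for large finite $q$. At the crossing $r^2=2ce^D$ vanishes, so the solution is a bag of gold.

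Now fix $0<b<1/2$. The solution with $q=0$ is regular by section 3, and regularity is an open condition. So there is a smallest $q_*(b)>0$ for which the solution is not regular. That solution is not a bag of gold either, because a sign change of $Y$ is also an open condition. It is therefore critical, and its potential is unbounded.

For $0<q<q_*$ we have $u_\infty(q)>u(\rho;q)$ at every $\rho$. Letting $q\to q_*$ and then $\rho\to\infty$ shows that $u_\infty(q)\to\infty$. Since $u_\infty$ is continuous and vanishes at $q=0$, we conclude:

*For every $z\ge0$ and $0<b<1/2$, the dyons with $0<|q|<q_*(b)$ are regular, those with $|q|=q_*(b)$ are critical, and those with sufficiently large $|q|$ are bags of gold. On the regular interval $u_\infty$ takes every nonzero real value.*

Together with the monopoles, the normalized potentials $\sin\psi(\infty)$ thus fill the whole interval $(-1,1)$ allowed by (7).

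## 5. BPS dyon solutions

The identities (15) show that $\mathcal W=W\cos\psi+z\sin\psi$ satisfies

$$\mathcal W^2+\mathcal W_\psi^2-\tfrac12|\nabla\mathcal W|^2=W^2+z^2-2c^2M=P .$$

This says that $2e^D\mathcal W$ solves the zero-energy Hamilton–Jacobi equation. Consequently (8)–(12) follow from the first order system

$$D'=cW+zs,\quad\psi'=zc-sW,\quad\frac{R'}R=c\,\frac{\mu+\mu^2+2X^2}W,\quad\frac{w'}R=c\,\frac{X(\mu-1)}W.\tag{28}$$

The first two equations amount to $Y=W$ and $Z=z$. In the coordinate $d\xi=c\,d\rho$ the last two decouple from $\psi$ and become those of the ChV monopole. They are solved by

$$w=\frac\xi{\sinh\xi},\qquad R^2=2\xi\coth\xi-w^2-1,\qquad W=\frac{2\xi}{R^2}=\frac{d}{d\xi}\ln(R\sinh\xi).\tag{29}$$

A single equation remains,

$$\frac{du}{d\xi}=(1+u^2)(z-Wu),\tag{30}$$

and the other fields are obtained by quadratures:

$$\begin{gathered}ds^2=2e^{2\phi}\left[(1+u^2)(-dt^2+d\xi^2)+R^2d\Omega^2\right],\\ e^{2\phi}=e^{2\phi(0)}\,\frac{\sinh\xi}R\,\exp\int_0^\xi Wu^2d\xi,\qquad\frac{da}{d\xi}=e^{2\phi}u\mu .\end{gathered}\tag{31}$$

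Since $W=2/\xi+O(\xi)$, the Briot–Bouquet theorem gives one solution of (30) vanishing at the origin, $u=z\xi/3+O(\xi^3)$. For $z=0$ it is identically zero, in agreement with the absence of BPS dyons reported in [7].

For $z>0$, the inequality $W>1$ confines $u$ to $(0,z)$, so it exists for all $\xi$. As $W\to1$, it tends to $z$. Since $Y>0$ and $u$ is bounded, this is a regular dyon, with

$$b=\frac16,\qquad q=\frac{g_2}{3g_1},\qquad u_\infty=\frac{g_2}{g_1}.$$

### Killing spinors

A superpotential does not by itself imply supersymmetry, so we construct the spinors. The model is the reduction of ten-dimensional $\mathcal N=1$ supergravity on $S^3\times S^3$ [3] (see also section 3 of [5]). Let $\sigma^a$ and $\tilde\sigma^a$ be invariant forms on the two spheres, with $d\sigma^a=-\frac12\varepsilon_{abc}\sigma^b\wedge\sigma^c$ and likewise for $\tilde\sigma^a$. In the string frame the uplift is

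$$\begin{gathered}e^0=\frac{dt}c,\quad e^1=R\,d\theta,\quad e^2=R\sin\theta\,d\varphi,\quad e^3=d\rho,\quad e^{3+a}=\sigma^a-A^a,\quad e^{6+a}=\frac{\tilde\sigma^a}z,\\ H=e^{456}-e^{3+a}\wedge F^a+2s\mu\,e^{012}+z\,e^{789},\qquad\Phi=-\phi ,\end{gathered}\tag{32}$$

where

$$F^1=\frac{w'}Re^{32}+sXe^{01},\qquad F^2=-\frac{w'}Re^{31}+sXe^{02},\qquad F^3=-\frac{\psi'}ce^{03}-\mu e^{12}.$$

The $e^{012}$ term is dual to the axion gradient in (7), and its sign is fixed by $dH=0$. The supersymmetry conditions are [14]

$$d\epsilon+\tfrac14\Omega_{AB}\Gamma^{AB}\epsilon=0,\qquad\big(\Gamma^A\partial_A\Phi+\tfrac1{12}H_{ABC}\Gamma^{ABC}\big)\epsilon=0,\tag{33}$$

with $\Omega_{AB}=\omega_{AB}+\frac12H_{CAB}e^C$. Let $i,j,k$ run over $0,\dots,3$, and let $\bar\omega$ be the spin connection of the frame $e^i$. The nonzero components are

$$\Omega_{ij}=\bar\omega_{ij}+\tfrac12H_{kij}e^k,\qquad\Omega_{3+a,\,j}=F^a_{kj}e^k,\qquad\Omega_{3+a,\,3+b}=-\varepsilon_{abc}A^c,$$

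with $\bar\omega_{03}=-\nu'e^0$, $\bar\omega_{13}=(R'/R)e^1$, $\bar\omega_{23}=(R'/R)e^2$ and $\bar\omega_{12}=-\cos\theta\,d\varphi$.

We write

$$\epsilon=e^{-\zeta\Gamma^{60}/2}\eta(t,\rho),\qquad\sinh\zeta=u,\qquad\Gamma^{1245}\eta=\eta.\tag{34}$$

The boost replaces $\Gamma^6$ by $(\Gamma^6-s\Gamma^0)/c$ and $\Gamma^0$ by $(\Gamma^0-s\Gamma^6)/c$, and its derivative cancels $\Omega_{60}$. The projection removes the terms in $\cos\theta\,d\varphi$. Define

$$I=\Gamma^{12},\qquad J=\Gamma^{14},\qquad S=\Gamma^{63},\qquad T=I\cos\alpha-J\sin\alpha,$$

where $\cos\alpha=(1+\mu)/W$ and $\sin\alpha=2X/W$. All four square to $-1$. The matrices $I$ and $J$ anticommute, and $S$ commutes with both. Acting on $\eta$, one has $\Gamma^{45}=-I$, $\Gamma^{25}=J$ and $\Gamma^{15}=IJ$.

The time, radial and angular gravitino equations become

$$2c\,\partial_t\eta=(\psi'S-sWT)\eta,\qquad\eta'+\frac{w'}RIJ\eta=0,\tag{35}$$

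$$\Big[\frac{R'}R+\frac{w'}RIJ+cS(XJ-\mu I)\Big]\eta=0,\tag{36}$$

the two angular components giving the same condition. The dilatino equation becomes

$$\Gamma^3\Big[-2\phi'+2\frac{w'}RIJ+2cS(XJ-\mu I)+\frac WcST\Big]\eta+\frac1c\Gamma^0(sWT-\psi'S)\eta+z\Gamma^{789}\eta=0.\tag{37}$$

Now impose $T\eta=-S\eta$. Then (36) holds if

$$\frac{R'}R=c\,(X\sin\alpha+\mu\cos\alpha),\qquad\frac{w'}R=c\,(\mu\sin\alpha-X\cos\alpha),$$

which are the last two equations of (28). Differentiating $\tan\alpha=2X/(1+\mu)$ with their help gives $\alpha'=2w'/R$. The second equation of (28) turns the time component into $\partial_t\eta=\frac z2S\eta$. Since $T=e^{-\alpha IJ/2}Ie^{\alpha IJ/2}$, equations (35) and the projection are solved by

$$\eta=e^{ztS/2}\,e^{-\alpha IJ/2}\,\eta_0,\qquad I\eta_0=-S\eta_0,\tag{38}$$

with $\eta_0$ constant.

In (37), equation (36) reduces the square bracket to $-2r'/r+W/c$, which vanishes because $Y=W$. The remaining terms equal $z(\Gamma^{789}-\Gamma^{063})\eta$. All conditions therefore hold if

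$$\Gamma^{1245}\eta_0=\Gamma^{1263}\eta_0=\Gamma^{063789}\eta_0=\eta_0 .\tag{39}$$

These three independent commuting projections leave 4 of the 32 real components. The product of the first and the third is the ten-dimensional chirality condition. Time reversal flips both the chirality and the sign of $u$, so for either chirality convention one sign of the electric field is supersymmetric.

The background is analytic and simply connected, so the spinors extend over the origin and the polar axis. They are constant on both internal spheres and so descend to four dimensions. We conclude:

*For every $g_2\ne0$, the regular dyon (29)–(31), with the appropriate sign of $u$, preserves four of the sixteen supersymmetries.*

## 6. Summary

The Freedman–Schwarz model has globally regular non-Abelian dyons for every ratio of its couplings, including the half-gauged case in which they were thought not to exist. Within the ansatz (3), a dyon with a regular origin is geodesically complete exactly when its area radius increases everywhere. Otherwise it is a singular bag of gold.

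Each monopole with $0<b<1/2$ is regular and can be electrically excited up to a critical solution. Along the way the magnetic charge stays equal to one, and the asymptotic potential covers its whole allowed range.

When both couplings are nonzero, the ChV monopole continues to a BPS dyon whose potential at infinity is $g_2/g_1$. The electric field and the time dependence of the Killing spinors place it outside the purely magnetic no-go result of [3].

We have not determined $q_*(b)$, nor whether regular dyons reappear above it. The stability of the non-BPS dyons also remains open.
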